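\documentclass{article}
\usepackage{amsmath,amssymb}

\title{A Ramsey characterization of scattered order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand\phi{\varphi}
\newcommand\res{{\upharpoonright}}
\newcommand\stm[2]{\medskip\noindent{\bf #1.} {\em #2}}
\newcommand\pf{\medskip\noindent{\bf Proof.} }
\newcommand\qed{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
For every scattered order type $\phi$ and cardinal $\mu$ there is an order
type $\psi$ with $\psi\to[\phi]^2_{\mu,2}$. If $V=L$, no other order type has
this property: the pairs of any ordered set can be colored with countably many
colors so that every copy of the rationals gets infinitely many of them.
\end{abstract}

We study which order types satisfy an Erd\H os--Rado theorem for pairs. If
$\phi$ is an ordinal and $\mu$ is a cardinal, then $\psi\to(\phi)^2_\mu$ for
some ordinal $\psi$. For general order types one color is too much to ask, as
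Sierpi\'nski's coloring takes two values on every copy of $\omega^*+\omega$.
The natural question is therefore whether, given $\phi$ and $\mu$, some $\psi$
satisfies $\psi\to[\phi]^2_{\mu,2}$, or at least
$\psi\to[\phi]^2_{\mu,<\omega}$.

For scattered $\phi$, Komj\'ath and Shelah \cite{ks} found a scattered $\psi$
with $\psi\to[\phi]^1_{\mu,\aleph_0}$, and Gruenhut and Shelah \cite{gs}
extended this to all finite exponents. For the type $\eta$ of the rationals and
finite $\mu$, Galvin proved $\eta\to[\eta]^2_{\mu,2}$. For infinite $\mu$ there
are positive results under additional hypotheses. Shelah \cite{sh} forced
partition theorems for graphs and models, and D\v zamonja, Larson and Mitchell
\cite{dlm} showed that if $\kappa$ is measurable after adding enough Cohen
subsets of $\kappa$, then the saturated order type $\eta_\kappa$ satisfies
$\eta_\kappa\to[\eta_\kappa]^2_{\mu,<\omega}$ for all $\mu<\kappa$. In the
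negative direction, Hajnal and Komj\'ath \cite{hk} proved it consistent that
some uncountable $\phi$ has $\psi\not\to[\phi]^2_{\aleph_1}$ for every $\psi$.
To our knowledge no countable counterexample was known in any model.

Here we show that the dividing line is scatteredness. In ZFC, two colors
suffice for every scattered $\phi$ (Theorem 1). If $V=L$, then
$\psi\not\to[\eta]^2_{\omega,<\omega}$ for every $\psi$, however large
(Theorem 2). By \cite{dlm}, the existence of a $\psi$ with
$\psi\to[\eta]^2_{\omega,<\omega}$ is thus independent of ZFC, relative to
large cardinals. This settles the version for order types of Shelah's question
whether the induced Ramsey theorem with infinitely many colors is provable for
countable graphs (see \cite[Question 4.15]{rei}). We do not settle the question
for graphs.

\medskip
\noindent{\bf Notation.} The relation $\psi\to[\phi]^n_{\mu,k}$ says that
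whenever the $n$-element subsets of an ordered set of type $\psi$ are colored
with $\mu$ colors, some subset of type $\phi$ gets at most $k$ colors. With
${<}\omega$ in place of $k$ we ask for finitely many colors. We write
$\phi\le\psi$ if $\phi$ embeds into $\psi$, and $\phi$ is {\em scattered} if
$\eta\not\le\phi$. By Hausdorff's theorem \cite{haus}, the scattered types are
generated from $0$ and $1$ by well ordered and reversely well ordered sums. A
finite union of scattered sets is scattered. ``Almost all'' means all but
finitely many. If $U$ is an ultrafilter, ``$U$-most'' means all members of some
set in $U$.

\medskip
We begin with the positive result. It uses elementary submodels in the manner
of \cite{bht}.

\stm{Theorem 1}{If $\phi$ is a scattered order type and $\mu$ is a cardinal,
then $\psi\to[\phi]^2_{\mu,2}$ for some order type $\psi$.}

\pf Assume that $\mu$ is infinite and set $\kappa=2^{|\phi|+\mu^+}$. Let
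$\lambda$ be least with $2^\lambda>2^\kappa$, and let $S$ be the
lexicographically ordered set of those $0$--$1$ sequences of length $\lambda$
which are not eventually $1$. Then $|S|>2^\kappa$, and the eventually $0$
sequences form a dense set of size at most $2^\kappa$. Given
$f:[S]^2\to\mu$, put $d(x,y)=(f(x,y),+)$ if $x<y$, $d(x,y)=(f(x,y),-)$ if
$y<x$, and $d(x,x)=\emptyset$.

Take elementary submodels ${\cal M}_0\in{\cal M}_1$ of a large $H(\chi)$, of
size $2^\kappa$, closed under $\kappa$-sequences, including $2^\kappa+1$ and
containing all of the above. The set $S_0=S\cap{\cal M}_0$ is dense in $S$. Fix
$y\in S\setminus{\cal M}_1$. A {\em neighborhood} is a set
\[
O_A=\{x\in S_0: d(a,x)=d(a,y)\mbox{ for all }a\in A\},
\qquad A\subseteq S_0,\ |A|\le\kappa.
\]
Neighborhoods belong to ${\cal M}_1$, are nonempty by elementarity, and are
closed under intersections of size $\kappa$. A {\em task} is a pair $(\tau,I)$
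with $\tau\le\phi$, $I\subseteq\mu$, $|I|\le2$. There are at most $\kappa$
tasks. A set {\em solves} the task if it has a subset of type $\tau$ with all
colors in $I$. It is {\em rich} for the task if its intersection with every
neighborhood solves it. Write $Z(z,v)=\{x\in S_0:d(x,z)=v\}$.

We choose $y_\xi\in(S\cap{\cal M}_1)\setminus S_0$ for $\xi<\mu^+$, above $y$
for even $\xi$ and below $y$ for odd $\xi$. Let ${\cal R}_\xi$ consist of $S_0$
and the finite intersections of sets $Z(y_\zeta,v)$ with $\zeta<\xi$. We
require, for all $R\in{\cal R}_\xi$, all $v$ and all tasks:
\begin{equation}\label{rich}
\mbox{if $R\cap Z(y_\xi,v)$ is rich for the task, then so is $R\cap Z(y,v)$.}
\end{equation}
To find $y_\xi$, whenever $R\cap Z(y,v)$ is not rich for a task, pick a
neighborhood $O$ showing this. Let $Y$ be the set of $z\in S\setminus S_0$ such
that none of these sets $O\cap R\cap Z(z,v)$ solves the corresponding task.
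There are at most $\kappa$ conditions, so $Y\in{\cal M}_1$. Now $y\in Y$, and
$y$ is not an extreme point of $Y$ as $y\notin{\cal M}_1$. By the density of
$S_0$ and elementarity, $Y\cap{\cal M}_1$ has points on both sides of $y$. Any
of them satisfies (\ref{rich}).

There are at most $\kappa$ sequences $(v_\xi:\xi<\mu^+)$ of values of $d$, so
for one of them $\bigcap_\xi Z(y_\xi,v_\xi)$ meets every neighborhood. As there
is a point of $S_0$ between $y$ and $y_\xi$, the sign of $v_\xi$ is $+$ for
even $\xi$ and $-$ for odd $\xi$. Choose $i,j$ so that both $(i,+)$ and $(j,-)$
occur as $v_\xi$ for unboundedly many $\xi$.

We show, by induction along Hausdorff's construction, that every finite
intersection $R$ of the sets $Z(y_\xi,v_\xi)$ is rich for $(\tau,\{i,j\})$ for
all $\tau\le\phi$. This is clear for $\tau=0,1$. Let
$\tau=\sum_{\alpha<\beta}\tau_\alpha$, and take $\xi$ with $R\in{\cal R}_\xi$
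and $v_\xi=(i,+)$. By induction and (\ref{rich}), $R'=R\cap Z(y,(i,+))$ is rich
for every $(\tau_\alpha,\{i,j\})$. Given $O_A$, choose successively sets
$X_\alpha\subseteq R'\cap O_{A_\alpha}$ of type $\tau_\alpha$ with colors in
$\{i,j\}$, where $A_\alpha=A\cup\bigcup_{\alpha'<\alpha}X_{\alpha'}$. If
$\alpha'<\alpha$, $a\in X_{\alpha'}$ and $x\in X_\alpha$, then
$d(a,x)=d(a,y)=(i,+)$. So the union of the $X_\alpha$ is as required. For
reversely well ordered sums use $(j,-)$.
\qed

From now on we assume $V=L$. The plan is to give every point of an ordered set
its own system of ordinal names for the points. Two such systems can be
compared at every ordinal level, and the result changes only finitely often.
The color of a pair will bound the finite numbers that arise. If the colors are
bounded on a copy of $\eta$, then a smaller copy can be described with smaller
names, and this cannot go on forever.

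\medskip
We first need a Silver machine. The following version is close to those of
\cite[Chapter IX]{dev} and \cite{fk}; we include the proof for completeness.

List the formulas $\Phi_n(v_0,\dots,v_{k_n})$ of set theory so that each proper
subformula of $\Phi_n$, with any of its variables in the role of $v_0$, occurs
earlier up to renaming of variables. A {\em label} of {\em rank} $\beta$ is a
sequence $t=(\beta,n,t_1,\dots,t_{k_n})$, where the $t_i$ are labels of rank
less than $\beta$. It denotes the set
\[
F(t)=\{z\in L_\beta: L_\beta\models\Phi_n(z,F(t_1),\dots,F(t_{k_n}))\}.
\]
The labels of rank less than $\beta$ denote exactly the members of $L_\beta$,
so every set has a label. Order the labels lexicographically and identify them
with the ordinals. Then $\beta\le t$ and $t_i<t$. The {\em operations} are the
following partial functions on the ordinals:
\[
(\beta,t_1,\dots,t_{k_n})\mapsto t,\quad t\mapsto\beta,\quad t\mapsto t_i,\quad
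t\mapsto W(t)=\min\{r:F(r)\in F(t)\}.
\]
Let $M_\lambda[X]$ be the least set which includes $X\cap\lambda$ and contains
every value less than $\lambda$ that an operation takes on its elements.

\stm{Lemma 1}{{\rm(a)} For every $\lambda$ there is a finite
$H\subseteq\lambda$ such that
$M_{\lambda+1}[X]\subseteq M_\lambda[X\cup H]\cup\{\lambda\}$ for all $X$.

{\rm(b)} Let $Y=M_\lambda[Y]$ and let $\pi:Y\to\bar\lambda$ be its order
isomorphism onto an ordinal. An operation has a value less than $\lambda$ at a
tuple from $Y$ iff it has a value less than $\bar\lambda$ at the image tuple,
and then $\pi$ maps the first value to the second.

{\rm(c)} If also $\gamma\cap\lambda\subseteq Y$, then
$F(t)\cap\gamma=F(\pi t)\cap\gamma$ for all $t\in Y$.}

\pf (a) Let $H$ consist of the values less than $\lambda$ of the last three
kinds of operations at $\lambda$. The first kind gives no value less than
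$\lambda$ when $\lambda$ is an argument.

(b) For $t=(\beta,n,t_1,\dots)\in Y$ define $\bar t=(\pi\beta,n,\bar t_1,\dots)$.
This map is order preserving. Its range is an initial segment. Otherwise the
least missing label, lying below some $\bar t$, has rank $\pi\beta'$ for some
$\beta'\in Y$ and has its parameters in the range. The label formed from their
preimages is less than $t$, hence in $Y$, a contradiction. So $\bar t=\pi t$,
which gives the claim for all operations but $W$. For $W$ it suffices to show
that for $t\in Y$ of rank $\beta$ and $r\in Y$ of smaller rank,
\begin{equation}\label{mem}
F(r)\in F(t)\iff F(\bar r)\in F(\bar t),
\end{equation}
since every label of rank less than $\pi\beta$ is such an $\bar r$.

We use induction on $t$. Let $r,r'\in Y$ have ranks less than $\beta$, the
larger being $\beta'$. Each of $F(r)\ne F(r')$ and $F(r)\in F(r')$ says that a
certain set definable over $L_{\beta'}$ is nonempty: the symmetric difference,
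or the set of members of $F(r')$ with the same elements as $F(r)$. This set has
a label in $Y$ less than $t$, whose image is formed in the same way from
$\bar r,\bar r'$. So atomic formulas are preserved. Now (\ref{mem}) follows by
induction on the subformulas of $\Phi_n$. For an existential subformula, a
witness in $L_\beta$ is provided by $W$ at a label $(\beta,m,\dots)\in Y$ with
$m<n$, and every witness in $L_{\pi\beta}$ is some $F(\bar r)$.

(c) Let $\xi<\gamma$. If $\xi<\beta$, the label of rank $\xi$ given by the
formula ``$v_0$ is an ordinal'' denotes $\xi$, lies in $Y$ and is fixed by
$\pi$, so (\ref{mem}) applies. If $\beta\le\xi$, then $\pi\beta=\beta$ and $\xi$
is in neither set.
\qed

A {\em frame} is a pair $x=(\lambda,p)$, where $p\subseteq\lambda$ is a finite
set, the {\em parameter} of $x$. At {\em level} $\gamma$ it has the {\em hull}
$x[\gamma]=M_\lambda[\gamma\cup p]$, and its {\em height} $|x|_\gamma$ is the
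order type of the hull. We write $x\equiv_\gamma y$ if the heights are equal
and the order isomorphism $\iota:x[\gamma]\to y[\gamma]$ maps parameter to
parameter. By Lemma 1, $\iota$ then preserves the operations, fixes the
ordinals below $\gamma$, and satisfies
\begin{equation}\label{read}
F(t)\cap\gamma=F(\iota t)\cap\gamma\qquad(t\in x[\gamma]).
\end{equation}
It also restricts to a witness of $x\equiv_\alpha y$ for each $\alpha<\gamma$.

If $|y|_\gamma\le|x|_\gamma$, we can collapse $y[\gamma]$ and pull it back
through the collapse of $x[\gamma]$. This gives the {\em copy} of $y$ in $x$, a
frame $y'=(\zeta,q)\equiv_\gamma y$ with $y'[\gamma]=x[\gamma]\cap\zeta$. Here
$\zeta\in x[\gamma]$ if $|y|_\gamma<|x|_\gamma$, and $\zeta=\lambda$ otherwise.

\stm{Lemma 2}{If $\gamma$ is a limit ordinal, then for all sufficiently large
$\alpha<\gamma$ the same one of the relations $<,=,>$ holds between
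$|y|_\alpha$ and $|x|_\alpha$ as between $|y|_\gamma$ and $|x|_\gamma$.}

\pf We may assume that $|y|_\gamma\le|x|_\gamma$ and replace $y$ by its copy
$(\zeta,q)$ in $x$. A hull at level $\gamma$ is the union of the hulls at lower
levels. If the inequality is strict, then $q\cup\{\zeta\}\subseteq x[\alpha]$
for large $\alpha$, so $y[\alpha]\subseteq x[\alpha]\cap\zeta$ and
$|y|_\alpha<|x|_\alpha$. Otherwise, for large $\alpha$ each of the two hulls
contains the other parameter, so they coincide.
\qed

Well order the finite sets of ordinals by putting $q$ before $p$ if the largest
element of their symmetric difference is in $p$. The frame $x=(\lambda,p)$ is
{\em $\gamma$-reduced} if $p$ is the first $q\subseteq\lambda$ with
$M_\lambda[\gamma\cup q]=x[\gamma]$. In general, replacing $p$ by this first $q$
gives the {\em reduction} $x^\gamma$. For $\zeta\le\lambda$ put
$x\res\zeta=(\zeta,p\cap\zeta)$.

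Two $\gamma$-reduced frames of the same height at level $\gamma$ are
$\equiv_\gamma$-equivalent, since both parameters collapse to the first finite
set generating that ordinal over $\gamma$. A $\gamma$-reduced frame $x$ is
$\alpha$-reduced for $\alpha<\gamma$, since a set generating $p$ over $\alpha$
does so over $\gamma$. Also, $x\res\zeta$ is $\gamma$-reduced: if $q$ were a
better parameter for it, $q\cup(p\setminus\zeta)$ would be a better one for $x$.

Fix a level $\gamma$ and drop it from the notation. By a height we mean the
height of some frame. If $\zeta<\lambda$ is not in the hull of
$x\res(\zeta+1)$, this hull equals that of $x\res\zeta$; if it is, the height
increases. We call $x\res\zeta$ a {\em segment} of $x$ if the second case holds
or $\zeta=\lambda$.

\stm{Lemma 3}{Let $x=(\lambda,p)$ be reduced and let $h<|x|$ be a height. There
is a largest $\zeta$ with $|x\res\zeta|\le h$. The frame $x^-=x\res\zeta$ is a
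segment, there is a unique reduced frame $x^+=(\zeta,q)$ with hull
$(x\res(\zeta+1))[\gamma]\cap\zeta$, and $|x^-|\le h\le|x^+|<|x|$.}

\pf Suppose that $\zeta'$ is a limit and $|x\res\zeta'|>h$. The copy in
$x\res\zeta'$ of a frame of height $h$ is given by finitely many ordinals. They
lie in the hull of $x\res\zeta''$ for some $\zeta''<\zeta'$, and then
$|x\res\zeta''|>h$. So the least $\zeta'$ with $|x\res\zeta'|>h$ is a successor
$\zeta+1$, and $\zeta$ is in the hull of $x\res(\zeta+1)$. Applying Lemma 1(a)
to the collapse of this hull, we get a finite subset $H\subseteq\zeta$ of the
hull with
\begin{equation}\label{fin}
(x\res(\zeta+1))[\alpha]\subseteq M_\zeta[\alpha\cup p\cup H]\cup\{\zeta\}
\qquad(\alpha\le\gamma).
\end{equation}
So $x^+$ is the reduction of $(\zeta,(p\cap\zeta)\cup H)$, and
$|x^+|+1=|x\res(\zeta+1)|$.
\qed

We call $(x^-,x^+)$ the {\em step} from $x$ towards $h$. The next two
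definitions are modelled on Todorcevic's walks and full lower traces
\cite{tod}.

Let $x$ be reduced and let $h\le|x|$ be a height. The {\em walk} from $x$ to
$h$ is the sequence $x_0=x,x_1,\dots$ which stops at $x_i$ if $x_i$ has a
segment of height $h$, and otherwise continues with $x_{i+1}=x_i^+$, the step
being taken towards $h$. It is finite, as the heights decrease. The segment of
height $h$ is its {\em end}. The hull of the end is included in that of $x$. If
$u$ is a segment of $x$ with $|u|\ge h$, the walks from $u$ and from $x$ to $h$
have the same end and differ only in their first terms. The walk from an
arbitrary frame is the walk from its reduction.

The {\em trace} $T^\gamma(x,y)$ is a binary tree. Each vertex carries a pair of
reduced frames and records the order relation between their heights. The root
is $(x^\gamma,y^\gamma)$. A vertex $(u,v)$ with $|u|=|v|$ is a leaf, and then
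$u\equiv_\gamma v$. If $|u|<|v|$, its successors are $(u,v^-)$ and $(u,v^+)$,
where the step is taken towards $|u|$. The case $|v|<|u|$ is symmetric. The
tree is finite, since one height decreases each time. A height $h\le|x|,|y|$
determines a path: replace the higher frame $v$ by $v^-$ if $h\le|v^-|$, and by
$v^+$ otherwise. The path ends at {\em the leaf of $h$}. The heights with a
given leaf form a convex set.

\stm{Lemma 4}{{\rm(a)} As $\gamma$ runs through the ordinals, $T^\gamma(x,y)$
changes only finitely many times.

{\rm(b)} If $(u,v)$ is the leaf of $h$, then $|u|=|v|\ge h$, and $u,v$ are
segments of terms of the walks from $x$ and $y$ to $h$, respectively. These
terms and all earlier ones occur in the trace. The two walks have equally many
remaining terms, and corresponding remaining terms have equal heights.

{\rm(c)} If $h=|x|\le|y|$, the leaf of $h$ consists of $x^\gamma$ and the end
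of the walk from $y$ to $h$. All terms of this walk occur in the trace.}

\pf (a) It suffices to show that $T^\alpha(x,y)=T^\gamma(x,y)$ whenever $\gamma$
is a limit and $\alpha<\gamma$ is large enough. All frames in $T^\gamma(x,y)$
are $\alpha$-reduced. For large $\alpha$ we have $x^\gamma[\alpha]=x[\alpha]$,
so $x^\alpha=x^\gamma$, and likewise for $y$. Consider a step from
$v=(\lambda,p)$ towards $|u|$, with $v^+=(\zeta,q)$. By Lemma 2, for large
$\alpha$ all recorded relations hold at level $\alpha$, and so does
$|v\res\zeta|_\alpha\le|u|_\alpha<|v\res(\zeta+1)|_\alpha$. Moreover
$q\subseteq(v\res(\zeta+1))[\alpha]$ and
$(p\cap\zeta)\cup H\subseteq v^+[\alpha]$, with $H$ as in (\ref{fin}). Hence
$v^+[\alpha]=(v\res(\zeta+1))[\alpha]\cap\zeta$, and the step is the same at
level $\alpha$. There are only finitely many steps.

(b) Along the path, each frame is a segment of height at least $h$ of a term of
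the corresponding walk. Indeed, passing to $v^-$ keeps the term. If we pass to
$v^+$, then $|v^-|<h\le|u|$, so the step towards $|u|$ is also the step towards
$h$, and $v^+$ is the next term. At the leaf, the isomorphism witnessing
$u\equiv_\gamma v$ carries the walk from $u$ to the walk from $v$.

(c) Here $x^\gamma$ is never the higher frame along the path, so (b) applies
with $u=x^\gamma$.
\qed

Let $N(x,y)$ be the number of changes in Lemma 4(a) plus the total number of
vertices of the distinct traces $T^\gamma(x,y)$.

\medskip
Fix now an infinite ordered set $(S,<)$, and let $\theta=|S|$. We will thin out
countable subsets of $S$ with the following simple facts.

\stm{Lemma 5}{Let $Y\subseteq S$ be countable and not scattered.

{\rm(a)} One can choose points $a_0,a_1,\dots$ of $Y$ forming a set of type
$\eta$, with $a_n$ outside any scattered set prescribed after the earlier
points have been chosen.

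{\rm(b)} If $Z(a)\subseteq\omega$ and $|Z(a)|\le K<\omega$ for $a\in Y$, there
are $Y'\subseteq Y$ of type $\eta$ and $n_0$ such that each $n\ge n_0$ is in
$Z(a)$ for only finitely many $a\in Y'$.

{\rm(c)} If $h$ maps $Y$ to the ordinals, there is a nonscattered
$Y'\subseteq Y$ such that $\{a\in Y':h(a)<\xi\}$ is scattered for all
$\xi<\sup_{a\in Y'}(h(a)+1)$.}

\pf For (a), work in a subset of type $\eta$ and fill the gaps in turn; no gap
is scattered. For (b), take a maximal $Z$ such that
$\{a\in Y:Z\subseteq Z(a)\}$ is not scattered. In this set, the points with
$n\in Z(a)$ form a scattered set for each $n\notin Z$, and (a) applies. For
(c), minimize the supremum.
\qed

Fix a bijective coding $s\mapsto\langle s\rangle$ of finite sequences of
ordinals by ordinals. An infinite ordinal $\beta$ is {\em closed} if
$\langle s\rangle<\beta$ holds exactly when all entries of $s$ are less than
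$\beta$. We choose the coding so that all infinite cardinals are closed. Limits
of closed ordinals are closed, and the next closed ordinal $\beta^*$ after
$\beta$ has cardinality $|\beta|$. Fix injections $e_\beta:\beta^*\to\beta$.

A {\em chart} is a triple $A=(D,\preceq,g)$ with $D\subseteq\theta$ and
$g:D\to S$, where $\preceq$ is a partial order on $D$ which has no infinite
antichain and is included in the order of the ordinals. The members of $D$ are
{\em names}. Every set of names has finitely many minimal elements, and every
infinite sequence of names has an infinite weakly increasing subsequence. The
{\em cone} of $\xi$ is the restriction of $A$ to $\{\zeta:\zeta\preceq\xi\}$.
For $a\in S$, let $t(A,a)$ be the least label of
\[
\{\langle\zeta,\xi\rangle:\zeta\preceq\xi\}\cup\{\langle\xi\rangle:g(\xi)<a\},
\]
and let $x(A,a)$ be the frame $(t(A,a)+1,\{t(A,a)\})$.

There are two ways to make a new chart from $A$. First, for closed
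$\beta<\theta$, the chart $A^\beta$ has the names $e_\beta(\xi)$ for
$\xi\in D\cap\beta^*$. The value of $e_\beta(\xi)$ is $g(\xi)$, and
$e_\beta(\zeta)$ precedes $e_\beta(\xi)$ if $\zeta\preceq\xi$ and
$e_\beta(\zeta)\le e_\beta(\xi)$.

For the second way, call $\xi$ a {\em difference} of the labels $t,t'$ if
$\langle\xi,\xi\rangle\in F(t)$ and $\langle\xi\rangle$ is in exactly one of
$F(t)$, $F(t')$. It is {\em minimal} if no difference $\zeta<\xi$ has
$\langle\zeta,\xi\rangle\in F(t)$. If $\gamma$ is closed, the minimal
differences below $\gamma$ depend only on $F(t)\cap\gamma$ and
$F(t')\cap\gamma$. An {\em expression} is built from the operations, ordinal
constants and variables. It is evaluated at a finite set $p$ by substituting
the $j$th smallest element of $p$ for the $j$th variable; the value may be
undefined. Code a natural number $i$ and a pair of expressions by
$\nu=\langle i,n,\xi_1,\dots,\xi_r\rangle$, where $n<\omega$ gives the shape of
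the expressions and the $\xi_j$ are their constants. If both have values
$t,t'$ at $p$, let $m_p(\nu)$ be the largest value of any of their
subexpressions, and let $\xi_p(\nu)$ be the $i$th smallest minimal difference
of $t,t'$, if there is one. The chart $A[p]$ has as names those $\nu<\theta$
with $\xi_p(\nu)\in D$. The value of $\nu$ is $g(\xi_p(\nu))$, and $\nu'$
precedes $\nu$ if
\[
\nu'\le\nu,\qquad m_p(\nu')\le m_p(\nu),\qquad \xi_p(\nu')\preceq\xi_p(\nu).
\]
Passing to increasing subsequences shows that neither $A^\beta$ nor $A[p]$ has
an infinite antichain.

Let $X\subseteq S$ have type $\eta$ and let $A_a$ be a chart for each $a\in X$.
A name $\xi$ is {\em stable} if it has the same cone in $A_a$ for almost all
$a\in X$. These points $a$ are {\em correct} at $\xi$, and we write $g(\xi)$
for the common value. The names in the cone of a stable name are stable. The
system $(A_a:a\in X)$ is {\em adequate below $\delta$} if for any $a<b$ in $X$
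there is a stable $\xi<\delta$ with $a<g(\xi)<b$. Adequacy is inherited by
subsets of type $\eta$.

The next lemma is the main step.

\stm{Lemma 6}{Let $(A_a:a\in X)$ be adequate below $\delta\le\theta$, where
$\delta$ is the supremum of closed ordinals $\gamma_0<\gamma_1<\cdots$. Put
$x_a=x(A_a,a)$ and assume that $N(x_a,x_b)\le K<\omega$ for all distinct
$a,b\in X$. Then there are $\rho<\delta$, a set $Y\subseteq X$ of type $\eta$
and finite sets $p_a$ $(a\in Y)$ such that

{\rm(i)} for distinct $a,b\in Y$, both $p_a$ and $p_b$ are parameters of frames
occurring in $T^\rho(x_a,x_b)$;

{\rm(ii)} $(A_a[p_a]:a\in Y)$ is adequate below $\rho$.}

\pf We first find an ultrafilter whose points have high frames. Choose
nonscattered sets $X_\sigma\subseteq X$ and points $a_\sigma\in X_\sigma$, for
$\sigma\in2^{<\omega}$, with $X_{\sigma0},X_{\sigma1}\subseteq X_\sigma$ and
$X_{\sigma0}<a_\sigma<X_{\sigma1}$. If $\sigma$ has length $k$, let $X_\sigma$
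be as in Lemma 5(c) for the function $a\mapsto|x_a|_{\gamma_k}$, and let
$G(\sigma)$ be the supremum appearing there.

For $\sigma,\tau$ of length $k$, count how often the truth value of
$G(\sigma\res j)\le G(\tau\res j)$ changes as $j$ goes from $0$ to $k$. Avoiding
a scattered set, choose $a\in X_\sigma$ with $|x_a|_{\gamma_j}\ge G(\tau\res j)$
for all $j\le k$ where the inequality fails. Then choose $b\in X_\tau$,
$b\ne a$, with $|x_b|_{\gamma_j}\ge|x_a|_{\gamma_j}$ for all $j\le k$ where it
holds. The inequality $|x_a|_{\gamma_j}\le|x_b|_{\gamma_j}$ has the same truth
values, so the count is at most $K$. Take $\sigma,\tau$ for which it is
largest. Interchanging them if necessary, we have $G(\sigma')\le G(\tau')$ for
all $\sigma'\supseteq\sigma$, $\tau'\supseteq\tau$ of equal length.

Let $U$ be an ultrafilter on $X$ containing all the sets $X_{\tau0\dots0}$ and
no scattered set. The set $Y_1=\{a_{\sigma'}:\sigma'\supseteq\sigma\}$ has type
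$\eta$. For every $k$ not less than the length of $\sigma$, almost all
$a\in Y_1$ satisfy $|x_a|_{\gamma_k}\le|x_b|_{\gamma_k}$ for $U$-most $b$.

Next we choose the level. Apply Lemma 5(b) to $Y_1$ and the sets
\[
Z(a)=\{k:T^{\gamma_k}(x_a,x_b)\ne T^{\gamma_{k+1}}(x_a,x_b)
\mbox{ for $U$-most }b\},
\]
which have at most $K$ elements. We get $Y_2\subseteq Y_1$ of type $\eta$ and
$k_0$, which we take not less than the length of $\sigma$. Put
$\rho=\gamma_{k_0}$. Call $a$ {\em $k$-good} if
$T^\rho(x_a,x_b)=T^{\gamma_k}(x_a,x_b)$ for $U$-most $b$. For each $k\ge k_0$,
almost all $a\in Y_2$ are $k$-good. When the two traces are equal, every leaf
$(u,v)$ of $T^\rho(x_a,x_b)$ satisfies $u\equiv_{\gamma_k}v$. From now on
heights, segments, walks and leaves are taken at level $\rho$. Discarding
finitely many points, we assume that each $a\in Y_2$ has $|x_a|\le|x_b|$ for
$U$-most $b$.

We now define $p_a$. By Lemma 5(c) and (a), there are $a_0,a_1,\dots$ in $Y_2$,
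forming a set of type $\eta$, whose heights $h_n=|x_{a_n}|$ are nondecreasing.
Let $Z'(a_n)$ be the set of $i<n$ such that $h_i$ and $h_{i+1}$ have different
leaves in $T^\rho(x_{a_n},x_b)$ for $U$-most $b$. By convexity,
$|Z'(a_n)|\le K$. Lemma 5(b) gives $n_0$ and a set
$Y\subseteq\{a_n:n\ge n_0\}$ of type $\eta$ with the following property, where
$h=h_{n_0}$. For each $c\in Y$, almost all $a\in Y$ and $U$-most $b$, the
heights $h$ and $|x_c|$ have the same leaf in $T^\rho(x_a,x_b)$.

For $a\in Y$, the walk from $x_a$ to $h$ has at most $K$ terms by Lemma 4(c).
So the number of remaining terms at the leaf of $h$ in $T^\rho(x_a,x_b)$ has a
fixed value less than $K$ for $U$-most $b$. Shrinking $Y$, we make this value a
number $l$ independent of $a$. For any $b\in X$ let $s(b)$ be the term of the
walk from $x_b$ to $h$ which is followed by exactly $l$ terms, if there is one.
Then for each $c\in Y$, almost all $a\in Y$ and $U$-most $b$,
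\begin{equation}\label{leaf}
\mbox{the leaf of $|x_c|$ in $T^\rho(x_a,x_b)$ consists of segments of $s(a)$
and $s(b)$.}
\end{equation}
By Lemma 5(a), we may shrink $Y$ so that $a\mapsto|s(a)|$ is injective or
constant on $Y$. Let $p_a$ be the parameter of $s(a)$.

To prove (i), take distinct $a,b\in Y$. In the injective case there are at most
$l$ remaining terms at the leaf of $h$ in $T^\rho(x_a,x_b)$, since otherwise
$|s(a)|=|s(b)|$ by Lemma 4(b). So $s(a)$ and $s(b)$ occur in the trace. In the
constant case (\ref{leaf}) gives $|x_c|\le|s(c)|$ for all $c\in Y$. So
$s(c)=x_c^\rho$, and $s(a),s(b)$ occur at the root.

For (ii), we show that the frames $s(a)$ eventually agree and contain copies of
the earlier charts. Fix $k\ge k_0$ and a $k$-good $c\in Y$. Let $w_c(a)$ be the
shortest segment of $s(a)$ of height at least $|x_c|$. If $a$ is $k$-good and
satisfies (\ref{leaf}), then for $U$-most $b$ the frames in that leaf are
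$\equiv_{\gamma_k}$-equivalent, and hence $w_c(a)\equiv_{\gamma_k}w_c(b)$.
Using the same $b$ for two points $a$, we see that
\begin{equation}\label{same}
\mbox{for almost all $a\in Y$ the frames $w_c(a)$ are pairwise
$\equiv_{\gamma_k}$-equivalent.}
\end{equation}
Let $y$ be the end of the walk from $x_b$ to $|x_c|$. As $c$ is $k$-good,
Lemma 4(c) gives $x_c^\rho\equiv_{\gamma_k}y$ for $U$-most $b$. By (\ref{leaf})
and Lemma 4(b), $y$ is also the end of the walk from $w_c(b)$, so
$y[\rho]\subseteq w_c(b)[\rho]$. The label $t_c=t(A_c,c)$ is in
$x_c^\rho[\rho]$. Move it to $y[\rho]$, and from $w_c(b)[\rho]$ to
$w_c(a)[\rho]$, by the two isomorphisms. From (\ref{read}) and (\ref{same}) we
get an expression $E_c$, with constants less than $\rho$, such that for almost
all $a\in Y$:
\begin{equation}\label{expr}
\begin{array}{l}
\mbox{at $p_a$, all subexpressions of $E_c$ have values in $w_c(a)[\rho]$,}\\
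\mbox{and the value $t$ of $E_c$ satisfies
$F(t)\cap\gamma_k=F(t_c)\cap\gamma_k$.}
\end{array}
\end{equation}

Let $d<d'$ be points of $Y$. Choose $d<d_1<d_2<d'$ in $Y$, a stable
$\xi^0<\delta$ with $d_1<g(\xi^0)<d_2$, and $k\ge k_0$ with $\xi^0<\gamma_k$.
Choose $k$-good points $c,c'\in Y$, correct at $\xi^0$, with $d<c<d_1$ and
$d_2<c'<d'$. Then $\xi^0$ is a difference of $t_c,t_{c'}$. Let $\xi$ be the
smallest difference in the cone of $\xi^0$. It is stable, and
$c\le g(\xi)<c'$. It is a minimal difference, say the $i$th one; $i$ is finite
since the minimal differences form an antichain in $A_c$. Let $\nu$ code $i$
and the pair $E_c,E_{c'}$. As $\rho$ is closed, $\nu<\rho$. By (\ref{expr}),
$\xi_{p_a}(\nu)=\xi$ for almost all $a\in Y$, so $\nu$ is a name in $A_a[p_a]$
with value between $d$ and $d'$.

It remains to see that $\nu$ is stable. Let $w(a)$ be the longer of $w_c(a)$
and $w_{c'}(a)$. Take $a,a'\in Y$ correct at $\xi$ and outside the finitely
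many exceptions in (\ref{same}) and (\ref{expr}) for $c$ and $c'$. Let $\iota$
witness $w(a)\equiv_{\gamma_k}w(a')$. If $\nu'$ is in the cone of $\nu$ in
$A_a[p_a]$, its constants are less than $\rho$, and
$m_{p_a}(\nu')\le m_{p_a}(\nu)\in w(a)[\rho]$. So all its subexpressions have
values in $w(a)[\rho]$, and $\iota$ maps these to the values at $p_{a'}$. In
particular $\iota$ preserves the order of the ordinals $m_{p_a}(\nu')$ on the
cone. Moreover $\xi_{p_a}(\nu')\le\xi<\gamma_k$, so (\ref{read}) gives
$\xi_{p_{a'}}(\nu')=\xi_{p_a}(\nu')$. This name lies in the cone of $\xi$,
which is the same in $A_a$ and $A_{a'}$. By symmetry, $\nu$ has the same cone
in $A_a[p_a]$ and $A_{a'}[p_{a'}]$.
\qed

\stm{Theorem 2}{If $V=L$, then $\psi\not\to[\eta]^2_{\omega,<\omega}$ for every
order type $\psi$.}

\pf Let $(S,<)$ be as above, of type $\psi$. Let $A^0$ be a chart whose names
are the ordinals less than $\theta$ in their usual order and whose map is a
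bijection onto $S$.

For $a<b$ in $S$ we define a tree of triples $(A,B,\beta)$, with $A,B$ charts
and $\beta$ an ordinal. The root is $(A^0,A^0,\theta)$. Call a name of $A$
{\em critical} if it is minimal among the names with value strictly between $a$
and $b$. For each critical name $\beta'<\beta$ of $A$, the triple $(A,B,\beta)$
has the following successors:
\begin{itemize}
\item $(A[p],B[q],\beta')$, whenever $p,q$ are parameters of frames occurring
in some trace $T^\gamma(x(A,a),x(B,b))$;
\item $(A^\varepsilon,B^\varepsilon,\beta')$, if $\beta'$ is infinite and
$\varepsilon$ is the largest closed ordinal $\le\beta'$.
\end{itemize}
The tree is finitely branching by Lemma 4(a), and the ordinals decrease along
its branches. So it is finite. Let $f(a,b)<\omega$ be the maximum of the
numbers $N(x(A,a),x(B,b))$ and the finite critical names of $A$, over all
triples $(A,B,\beta)$ in the tree.

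Assume that $f\le K<\omega$ on the pairs of a set $X_0$ of type $\eta$. A system
$(A_a:a\in X)$, where $X\subseteq X_0$ has type $\eta$, is
{\em $\delta$-admissible} if it is adequate below $\delta$ and, for all $a<b$ in
$X$, the tree of $a,b$ contains $(A_a,A_b,\beta)$ for some $\beta\ge\delta$.
The constant system $A^0$ on $X_0$ is $\theta$-admissible. Fix a
$\delta$-admissible system $(A_a:a\in X)$ with $\delta$ as small as possible.

We claim that for every $Y\subseteq X$ of type $\eta$ and every $\rho<\delta$
there is $Y'\subseteq Y$ of type $\eta$ such that, for all $a<b$ in $Y'$, the
chart $A_a$ has a critical name in $[\rho,\delta)$ which is stable for $Y$ and
at which $a$ is correct. By the minimality of $\delta$, the system restricted
to $Y$ is not adequate below $\rho$. So there are $d<d'$ in $Y$ with no value
of a stable name less than $\rho$ between them. Let
$I_\emptyset=Y\cap(d,d')$. Given the interval $I_\sigma$, choose stable names
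$\xi_\sigma,\xi'_\sigma<\delta$ whose values cut it into three infinite parts.
Choose $a_\sigma$ strictly between the two values, correct at $\xi_\tau$ and
$\xi'_\tau$ for all $\tau\subseteq\sigma$. Choose nonempty open intervals
$I_{\sigma0}$ and $I_{\sigma1}$ of $Y$ in the outer parts. The points
$a_\sigma$ form a set $Y'$ of type $\eta$. Any $a<b$ in $Y'$ are separated by
the value of a stable name less than $\delta$ at which $a$ is correct. A
minimal name in its cone with value between $a$ and $b$ is as claimed.

If $\delta\le\omega$, apply the claim with $\rho=0$. The critical names it
provides are at most $K$. So finitely many points separate all pairs of $Y'$,
which is impossible.

Suppose that $\varepsilon<\delta\le\varepsilon^*$ for a closed ordinal
$\varepsilon$. Apply the claim with $Y=X$ and $\rho=\varepsilon$. The map
$e_\varepsilon$ sends stable names less than $\delta$ to stable names of
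$(A_a^\varepsilon:a\in Y')$, so this system is adequate below $\varepsilon$. For
$a<b$ in $Y'$, the tree contains $(A_a^\varepsilon,A_b^\varepsilon,\beta')$ for
a critical $\beta'\in[\varepsilon,\delta)$. The system is therefore
$\varepsilon$-admissible, a contradiction.

In the remaining case $\delta$ is a limit of closed ordinals. Countably many
names witness adequacy, so by minimality $\delta$ has cofinality $\omega$.
Lemma 6 gives $\rho<\delta$, $Y$ and the sets $p_a$. Let $Y'$ be as in the
claim. By (i), for $a<b$ in $Y'$ the tree contains $(A_a[p_a],A_b[p_b],\beta')$
for some $\beta'\ge\rho$. By (ii), the system $(A_a[p_a]:a\in Y')$ is
$\rho$-admissible, again a contradiction.
\qed

Since every nonscattered order type includes $\eta$, Theorems 1 and 2 together
give the characterization.

\stm{Corollary}{Assume $V=L$. The following are equivalent for an order type
$\phi$.

{\rm(a)} $\phi$ is scattered.

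{\rm(b)} For every cardinal $\mu$ there is an order type $\psi$ with
$\psi\to[\phi]^2_{\mu,2}$.

{\rm(c)} There is an order type $\psi$ with
$\psi\to[\phi]^2_{\omega,<\omega}$.}

\end{document}
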